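\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\GL}{\on{GL}}
\newcommand{\End}{\on{End}}

\begin{document}

\title{Convergence of the quantization of Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

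\begin{abstract}
We prove that the Etingof--Kazhdan twist attached to the KZ associator
converges on all finite dimensional modules. It extends to a meromorphic
function of the deformation parameter, with poles at resonant values only.
This yields quantum groups at complex values of the parameter for all finite
dimensional Lie bialgebras, a non-formal Kohno--Drinfeld theorem, and an
exponential map identifying the small solutions of the classical Yang--Baxter
equation with the solutions of the quantum equation near the identity. The
proof rests on a structure theorem: every matrix solution of the classical
Yang--Baxter equation degenerates, under conjugation, to a standard one.
\end{abstract}

\maketitle

The ground field is $\CC$, and $V$ denotes a finite dimensional vector space.

\section{Introduction}

Recall that a classical $r$-matrix in a Lie algebra $\fg$ is an element
$r\in\fg\otimes\fg$ such that
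$[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0$. We always set
$t:=r+r^{21}$. Given an associator, Etingof and Kazhdan (EK) attach to $r$ a
formal series
$$
J(\hbar r)=\sum_{n\geq0}\hbar^nJ_n(r)=1+\hbar r/2+\cdots
\in U(\fg)^{\otimes2}[[\hbar]],
$$
where $J_n$ is a universal expression of degree $n$ (\cite{EK1,EK2}). Their
quantizations are derived from this twist. The element
$$
R(\hbar r):=J^{21}(\hbar r)^{-1}e^{\hbar t/2}J(\hbar r)=1+\hbar r+\cdots
$$
solves the quantum Yang--Baxter equation. When $r$ is the canonical element of
the double of a finite dimensional Lie bialgebra $\fa$, the first legs of
$R(\hbar r)$ give rise to the quantized enveloping algebra $U_\hbar(\fa)$.

The theory was extended to $\Gamma$-Lie bialgebras by Enriquez and Halbout
(\cite{EH}), and then to all Poisson Hopf algebras by Pulmann and \v Severa
(\cite{PS}). All these quantizations are defined over formal power series,
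whereas the Drinfeld--Jimbo quantum groups exist for complex $q$. One is thus
led to ask whether the universal formulas converge, as the Campbell--Hausdorff
series does in Lie theory.

The answer is known in special cases. For the standard $r$-matrix of a simple
Lie algebra, the construction takes place in finite dimensional weight spaces
and reduces to ordinary differential equations; this is the setting of
\cite{KL,EK6}. The other Belavin--Drinfeld $r$-matrices (\cite{BD}) are
quantized in \cite{ESS} by closed formulas, which are not universal. Etingof
and Gelaki showed that the universal series terminates if $r$ is skew-symmetric
and lies in $\fg\wedge{\mathfrak n}$, where ${\mathfrak n}$ is the Lie algebra
of the unipotent radical (\cite{EG}, Section 5). Non-formal twists of nilpotent
and solvable groups are studied in \cite{Ge}. To our knowledge, no universal
twist was known to converge in general, even for skew-symmetric $r$.

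\smallskip

We prove convergence for all $r$. We use the Knizhnik--Zamolodchikov (KZ)
associator and the functorial version of the twist (\cite{EK1}, Part II),
recalled in Section \ref{sect:twist}; we make no claim about other gauges.
If $r$ is a classical $r$-matrix in $\gl(V)$, we view $r$ and $J_n(r)$ as
operators on $V\otimes V$. Let $P(r)\subset\CC$ be the ${\mathbb Q}$-span of
the eigenvalues of $r$. We say that $r$ is {\em nonresonant} if
$2\pi i\notin P(r)$. For $\hbar$ times the usual $r$-matrix of a simple Lie
algebra, this means that $e^\hbar$ is not a root of unity, or that $\hbar=0$.

\begin{theorem}\label{thm:main}
1) Let $r$ be a classical $r$-matrix in $\gl(V)$. Then $J(\hbar r)$ converges
for small $\hbar$ and extends to a meromorphic function
$\CC\to\End(V\otimes V)$. This function is regular and invertible at each
$\hbar$ such that $\hbar r$ is nonresonant.

2) There exists $c>0$, depending only on $\dim V$, such that $\sum_nJ_n(r)$
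converges absolutely and locally uniformly on the set $\cX_c$ of classical
$r$-matrices in $\gl(V)$ whose eigenvalues have modulus $<c$.
\end{theorem}

Taking $V=X\oplus Y$, one gets the same result on $X\otimes Y$, for any finite
dimensional modules $X,Y$ over any quasitriangular Lie bialgebra. The theorem
has the following consequences.

(a) Every quasitriangular affine algebraic group, connected or not, has a
quantization at each nonresonant complex value of $\hbar$. It is a finitely
generated Hopf algebra, whose $R$-matrices compute the monodromy of the KZ
equations (Theorem \ref{thm:groups}).

(b) For every finite dimensional Lie bialgebra $\fa$, the Hopf algebra
$U_\hbar(\fa)$ has a form over a ring of meromorphic functions on $\CC$
(Theorem \ref{thm:form}).

(c) The map $r\mapsto R(r)$ is a biholomorphism from $\cX_c$ onto a
neighborhood of $1$ in the variety of solutions of the quantum Yang--Baxter
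equation. So every solution close to $1$ comes from a Lie bialgebra and from a
KZ connection (Theorem \ref{thm:exp}).

\smallskip

Let us explain the method. The term $J_n(r)$ is obtained by applying $n$ first
order differential operators to a fixed function on $\GL(V)$, and evaluating at
the unit. A direct estimate only gives a bound of the form $C^nn!$. We show
that, as far as these values are concerned, the differential operators can be
replaced by finite matrices (Theorem \ref{thm:finite}). The reason is that any
$r$ is the sum of a standard $r$-matrix and of terms of positive weight for a
one-parameter subgroup of $\GL(V)$ (Theorem \ref{thm:degen}). The latter terms
can occur only a bounded number of times in $J_n(r)$. This confines the
computation to finitely many weight spaces in a fixed infinitesimal
neighborhood of a solvable subgroup.

\smallskip

The plan is the following. In Section \ref{sect:class}, we prove the structure
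theorem for classical $r$-matrices. In Section \ref{sect:twist}, we recall the
EK twist and express it through differential operators. Theorem \ref{thm:main}
is proved in Section \ref{sect:conv}, and its consequences are derived in
Section \ref{sect:appl}.

\section{Classical $r$-matrices}\label{sect:class}

\subsection{The double of an $r$-matrix}\label{sect:double}

Let $r$ be a classical $r$-matrix in $\fg$. Write $r=\sum_ia_i\otimes b_i$,
where $(a_i)$ and $(b_i)$ are linearly independent families, and let
$\fa_r,\fb_r$ be their spans. The following facts are well known (see
\cite{EK1}, Section 5). The spaces $\fa_r,\fb_r$ are Lie subalgebras of $\fg$.
There is a Lie algebra structure on $\fd_r:=\fa_r\oplus\fb_r$ such that
$(\fd_r,\fa_r,\fb_r)$ is a Manin triple, with
$\langle a_i,b_j\rangle=\delta_{ij}$, and such that the sum map $\fd_r\to\fg$
is a Lie algebra morphism. In particular, $\fa_r+\fb_r$ is a Lie subalgebra of
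$\fg$, under which $t$ is invariant. The map
$\delta(x):=[x\otimes1+1\otimes x,r]$ takes $\fa_r$ to $\wedge^2(\fa_r)$ and
$\fb_r$ to $\wedge^2(\fb_r)$. Up to sign, these cobrackets are dual to the
brackets of $\fb_r$ and $\fa_r$.

The use of fixed points of automorphisms in the next proof is taken from
\cite{BD}.

\begin{lemma}\label{lemma:ss}
If $r\neq0$, then $\fa_r$ and $\fb_r$ are not both semisimple.
\end{lemma}

{\em Proof.} Take a counterexample for which $\fa:=\fa_r$ has minimal
dimension. Any Lie bialgebra structure on a semisimple Lie algebra is
quasitriangular. Indeed, the cobracket is the coboundary of some
$f\in\wedge^2(\fa)$. The Yang--Baxter expression of $f$ is an invariant element
of $\wedge^3(\fa)$, so it can be cancelled by adding to $f$ suitable multiples
of the Casimir tensors of the simple ideals.

Let $r'\in\fa\otimes\fa$ be a quasitriangular structure for $(\fa,\delta)$. It
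is nonzero, as $\fb_r$ is not abelian. The maps
$r_+:\xi\mapsto(\xi\otimes\on{id})(r')$ and
$r_-:\xi\mapsto-(\on{id}\otimes\xi)(r')$ are Lie algebra morphisms
$\fa^*\to\fa$, for a suitable sign of the bracket of $\fa^*\simeq\fb_r$. Their
images $\fb_{r'},\fa_{r'}$ are therefore semisimple. By minimality, $r_\pm$ are
isomorphisms. Set $\theta:=r_-r_+^{-1}\in\on{Aut}(\fa)$.

The map $(1-\theta)r_+$ is given by the invariant tensor $r'+r'^{21}$, so
${\mathfrak i}:=\on{Im}(1-\theta)$ is an ideal. It is stable under $\theta$,
hence so is the complementary ideal, on which $1-\theta$ must then vanish. Thus
$1-\theta$ is bijective on ${\mathfrak i}$. An automorphism of a nonzero
semisimple Lie algebra has $1$ as an eigenvalue (\cite{BM}), so
${\mathfrak i}=0$. Then $r'$ is skew-symmetric and nondegenerate, and its
inverse is a $2$-cocycle on $\fa$. Such a cocycle has the form $K(z,[-,-])$,
where $K$ is the Killing form, and $z$ lies in its kernel. Hence $z=0$, a
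contradiction. \hfill\qed\medskip

\begin{lemma}\label{lemma:parab}
Let $r$ be a classical $r$-matrix in a nonabelian reductive Lie algebra $\fl$.
Then $\fa_r$ or $\fb_r$ is contained in a proper parabolic subalgebra.
\end{lemma}

{\em Proof.} Assume the contrary. Let $\fz$ be the center of $\fl$, let
$\bar\fa$ be the image of $\fa_r$ in $\fl/\fz$, and let ${\mathfrak r}$ be the
radical of $\bar\fa$. The ideal $[\bar\fa,{\mathfrak r}]$ consists of nilpotent
elements. If it were nonzero, its normalizer would lie in a proper parabolic
subalgebra (\cite{BT}). So $\bar\fa$ centralizes the elements of
${\mathfrak r}$, and their Jordan components. The centralizer of a nonzero
semisimple or nilpotent element of $\fl/\fz$ lies in a proper parabolic
subalgebra. Hence ${\mathfrak r}=0$ and $\fa_r=\fa'\oplus(\fa_r\cap\fz)$, with
$\fa'$ semisimple. In the same way, $\fb_r=\fb'\oplus(\fb_r\cap\fz)$.

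Since $\delta$ vanishes on $\fz$, the space $\fa_r\cap\fz$ is orthogonal to
$[\fb_r,\fb_r]=\fb'$, and $\fb_r\cap\fz$ is orthogonal to $\fa'$. So
$r=r'+r''$, where $r''\in\fz\otimes\fz$ and $r'\in\fa'\otimes\fb'$ is
nondegenerate. Then $r'$ is a classical $r$-matrix, and Lemma \ref{lemma:ss}
gives $\fa'=0$. Thus $\fa_r\subset\fz$ lies in a Borel subalgebra, a
contradiction. \hfill\qed\medskip

\subsection{Degeneration to standard $r$-matrices}

Let $L\subset\GL(V)$ be a connected reductive subgroup, $T\subset L$ a maximal
torus, and $\fl,\ft$ their Lie algebras. Any $t\in S^2(\fl)^L$ decomposes as
$t_0+\sum_\alpha t_\alpha$, where $\alpha$ runs over the roots,
$t_0\in\ft\otimes\ft$ and $t_\alpha\in\fl_\alpha\otimes\fl_{-\alpha}$. We allow
$t$ to be degenerate.

\begin{definition}
A classical $r$-matrix in $\gl(V)$ is standard if, for some $L,T,t$ and some
system of positive roots, it has the form
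\begin{equation}\label{eq:standard}
r_0+\sum_{\alpha>0}t_\alpha,\qquad r_0\in\ft\otimes\ft,\quad r_0+r_0^{21}=t_0.
\end{equation}
\end{definition}

We denote by $g\cdot r$ the action of $\GL(V)$ by conjugation. For $r$-matrices
in a simple Lie algebra with invariant $t\neq0$, the following result can be
read off from the classification of \cite{BD}. We do not use this
classification.

\begin{theorem}\label{thm:degen}
For any classical $r$-matrix $r$ in $\gl(V)$, there is a cocharacter
$\lambda:\CC^\times\to\GL(V)$ such that
$r_s:=\lim_{\eps\to0}\lambda(\eps)\cdot r$ exists and is standard.
\end{theorem}

{\em Proof.} We first prove the following by induction on $\dim L$: if $L$ is
connected reductive and $r$ is a classical $r$-matrix in $\fl$ with
$L$-invariant $t$, then the closure of $L\cdot r$ contains an element
(\ref{eq:standard}), for the same $L$ and $t$.

This is clear if $L$ is a torus. Otherwise Lemma \ref{lemma:parab} gives a
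noncentral cocharacter $\nu$ of $L$, with weight spaces $\fl_k$, such that
$\fa_r$ or $\fb_r$ lies in $\oplus_{k\geq0}\fl_k$. Suppose that this holds for
$\fa_r$. Let $r_{k,l},t_{k,l}\in\fl_k\otimes\fl_l$ be the components of $r,t$.
We have $r_{k,l}=0$ for $k<0$, and $r_{k,l}+r_{l,k}^{21}=t_{k,l}$. Hence
$r_{k,l}=t_{k,l}$ for $l<0$. Since $t_{k,l}=0$ unless $k+l=0$, we get
$r_{k,l}=0$ for $k+l<0$, and
$$
\lim_{\eps\to0}\nu(\eps)\cdot r=r_{0,0}+\sum_{k>0}t_{k,-k}.
$$
In the case of $\fb_r$, the same holds with the sum taken over $k<0$. The
component in $\fl_0^{\otimes3}$ of the Yang--Baxter equation for this limit is
the Yang--Baxter equation for $r_{0,0}$. The centralizer $L_0$ of $\nu$ in $L$
fixes each $t_{k,-k}$. Applying the induction hypothesis to $(L_0,r_{0,0})$, we
obtain the assertion.

Let now $r$ be arbitrary. Choose a composition series of $V$ as a module over
$\fa_r+\fb_r$, and split it by a cocharacter. Passing to the limit, we find in
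the closure of $\GL(V)\cdot r$ the image $r'$ of $r$ in
$\gl(\on{gr}V)^{\otimes2}$. Let $L$ be the smallest algebraic subgroup whose
Lie algebra contains the image of $\fa_r+\fb_r$ in $\gl(\on{gr}V)$. It is
connected, it is reductive because $\on{gr}V$ is semisimple, and it fixes
$r'+r'^{21}$. By the first part, the closure of the orbit of any classical
$r$-matrix thus contains a standard one. In particular, a classical $r$-matrix
with closed orbit is standard.

Finally, by the Hilbert--Mumford--Richardson theorem (\cite{Bi}, Theorem 4.2),
there is a cocharacter $\lambda$ such that
$\lim_{\eps\to0}\lambda(\eps)\cdot r$ exists and has a closed orbit.
\hfill\qed\medskip

\subsection{Eigenvalues}

For $r=\sum_ia_i\otimes b_i\in\gl(V)^{\otimes2}$, we set
$C:=\sum_ia_ib_i\in U(\gl(V))$, and we denote by $u\in\gl(V)$ the matrix by
which $C$ acts on $V$. On another module $X$, the operators $C_X$ and $u_X$ are
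in general different.

\begin{lemma}\label{lemma:eigen}
Let $r$ be a classical $r$-matrix in $\gl(V)$.

1) If $X,Y$ are finite dimensional rational $\GL(V)$-modules, then the
eigenvalues of
$$
r_{X,Y},\qquad r_{X,Y}+C_X\otimes1,\qquad r_{X,Y}+u_X\otimes1,\qquad t_{X,Y}
$$
on $X\otimes Y$ belong to $P(r)$.

2) If $P(r)=0$, then $r_s=0$.
\end{lemma}

{\em Proof.} The characteristic polynomials of these operators are invariant
polynomial functions of $r$. So we may assume that $r=r_s$ has the form
(\ref{eq:standard}). Grade $X$ by a cocharacter of $T$ which is positive on the
positive roots. Then $r_0$, $C_X$ and $u_X$ preserve the degree in $X$, and the
$t_\alpha$ with $\alpha>0$ raise it. Hence the eigenvalues of $r_{X,Y}$ are the
$r_0(\mu,\mu')$, where $\mu,\mu'$ are weights of $X,Y$. As the weights of $V$
generate the character group of $T$, the space $P(r)$ is spanned by the values
of $r_0$ on all pairs of characters. If $P(r)=0$, then $r_0=0$, so $t_0=0$, and
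$t=0$ by invariance. This proves 2).

Set $C':=\sum_ib_ia_i$, and let $\rho$ be the half-sum of the positive roots.
Then $C+C'$ is central in $U(\fl)$, and $C-C'$ acts on a vector of weight $\mu$
by $t_0(2\rho,\mu)$. On a highest weight vector of weight $\Lambda$, $C'$ acts
by $r_0(\Lambda,\Lambda)$. So on the simple module of highest weight $\Lambda$,
the scalar $C+C'$ lies in $P(r)$, and $C$ acts on the vectors of weight $\mu$
by
$$
r_0(\Lambda,\Lambda)+t_0(\rho,\Lambda+\mu)\in P(r).
$$
Thus $C_X$, $u$ and $u_X$ are diagonalizable, commute with $T$, and have
eigenvalues in $P(r)$. By triangularity, this settles the second and third
operators. Finally, $2t_{X,Y}$ is the action of $C+C'$ on $X\otimes Y$ minus
its actions on $X$ and on $Y$, and these three operators commute.
\hfill\qed\medskip

\section{The Etingof--Kazhdan twist}\label{sect:twist}

\subsection{The KZ associator}\label{sect:KZ}

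The KZ associator is $\Phi(x,y):=G_1^{-1}G_0$, where $G_0,G_1$ are the
solutions on $]0,1[$ of
$$
G'=\frac1{2\pi i}\Big(\frac xz+\frac y{z-1}\Big)G
$$
such that $G_0\sim z^{x/2\pi i}$ at $0$ and $G_1\sim(1-z)^{y/2\pi i}$ at $1$
(\cite{Dr}).

Let $x,y$ belong to a finite dimensional algebra. Then $\Phi(\hbar x,\hbar y)$
is the Taylor series of a meromorphic function of $\hbar\in\CC$. This function
is regular and invertible, unless two eigenvalues of $\hbar x$, or two
eigenvalues of $\hbar y$, differ by a nonzero element of $2\pi i{\mathbb Z}$.
This is the classical theory of regular singular points: the Frobenius
recursion for $G_0$ only requires the inversion of the operators
$k-\hbar\on{ad}(x)/2\pi i$, $k\geq1$, and similarly for $G_1$.

\subsection{Definition of the twist}\label{sect:def}

We recall the construction of \cite{EK1}, Part II. Let $(\fd,\fa,\fb)$ be a
finite dimensional Manin triple, with canonical element
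$r=\sum_ia_i\otimes b_i$. The Drinfeld category consists of the $\fd$-modules,
with associativity constraint $\Phi(\hbar t^{12},\hbar t^{23})$ and braiding
$(12)\circ e^{\hbar t/2}$. Set
$$
M_+:=U(\fd)/U(\fd)\fa,\qquad M_-:=U(\fd)/U(\fd)\fb.
$$
In this category, $M_-$ is a coalgebra and $M_+^*$ is an algebra (tensor
products with $M_+^*$ are completed). Together with the inverse braiding, these
structures make
$$
F(X):=\on{Hom}_\fd(M_-,M_+^*\otimes X)=(M_+^*\otimes X)^\fb\simeq X
$$
a tensor functor. The twist $J=J(\hbar r)$ is its tensor structure
$F(X)\otimes F(Y)\to F(X\otimes Y)$. Therefore
\begin{equation}\label{eq:twist}
\Phi(\hbar t^{12},\hbar t^{23})\,J^{12,3}J^{1,2}=J^{1,23}J^{2,3}.
\end{equation}

Let us make this explicit. Let $A,B\subset D$ be the formal groups of
$\fa,\fb\subset\fd$. Then $M_+^*$ is the algebra $\cO(B)$ of functions on
$D/A\simeq B$, with $(xf)(p)=\frac d{ds}|_{s=0}f(e^{-sx}p)$ for $x\in\fd$. A
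vector $v\in X$ corresponds to the function $g\mapsto gv$ in $F(X)$.

Let $\cA$ be the free algebra with generators $x_{ij}$, $1\leq i<j\leq4$, and
define $\Psi(\hbar)\in\cA[[\hbar]]$ by
\begin{align}\label{eq:Psi}
\Psi(\hbar):={}&\Phi(\hbar x_{13},\hbar(x_{23}+x_{34}))^{-1}\,
\Phi(\hbar x_{23},\hbar x_{24})\,e^{-\hbar x_{23}/2}\\
&\cdot\Phi(\hbar x_{23},\hbar x_{34})^{-1}\,
\Phi(\hbar x_{12},\hbar(x_{23}+x_{24})).\nonumber
\end{align}
This is the passage from the bracketing $(12)(34)$ to $(13)(24)$. Let $x_{ij}$
act by $t^{ij}$ on $\cO(B)\otimes X\otimes\cO(B)\otimes Y$, viewed as a space
of functions $\psi(g,g')$ with values in $X\otimes Y$. Then
\begin{equation}\label{eq:J}
J(v\otimes w)=(\Psi(\hbar)\psi_{v,w})(1,1),\qquad
\psi_{v,w}(g,g'):=gv\otimes g'w.
\end{equation}
For a classical $r$-matrix $r$ in $\fg$, $J(\hbar r)$ is the image of the twist
of $\fd_r$.

\subsection{Expression by differential operators}

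Set $E:=\cO(\GL(V))\otimes\End(V\otimes V)$. For $x\in\gl(V)$ and
$\varphi\in E$, set
$$
({\mathsf L}_x\varphi)(h):=\tfrac d{ds}|_{s=0}\varphi(he^{sx}),\qquad
({\mathsf R}_x\varphi)(h):=\tfrac d{ds}|_{s=0}\varphi(e^{sx}h).
$$
We denote by $x^{(2)}$ and $x^{(4)}$ the left multiplications by $x\otimes1$
and $1\otimes x$. For any $r=\sum_ia_i\otimes b_i\in\gl(V)^{\otimes2}$, define
operators $T_{jk}=T_{kj}=T_{jk}(r)$ on $E$ by
\begin{align*}
T_{1k}&:=-\sum_i(ha_ih^{-1})^{(k)}{\mathsf L}_{b_i}&&(k=2,4),\\
T_{3k}&:=\sum_ia_i^{(k)}\big({\mathsf R}_{b_i}-b_i^{(2)}-b_i^{(4)}\big)
&&(k=2,4),\\
T_{24}&:=\sum_i\big(a_i^{(2)}b_i^{(4)}+b_i^{(2)}a_i^{(4)}\big),\\
T_{13}&:={\mathsf R}_u-{\mathsf L}_u+\sum_{k=2,4}\sum_i
\big((ha_ih^{-1})^{(k)}{\mathsf L}_{b_i}-a_i^{(k)}{\mathsf R}_{b_i}\big).
\end{align*}
They have order $\leq1$ and depend linearly on $r$. Set
$\varphi_0(h):=h\otimes1$ and define
$$
p_r:\cA\to\End(V\otimes V),\qquad p_r(w):=\big(w(T_{jk}(r))\varphi_0\big)(1).
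$$
This construction is equivariant: $p_{g\cdot r}(w)=g\cdot p_r(w)$ for
$g\in\GL(V)$.

\begin{proposition}\label{prop:formula}
Let $V$ be a module over $\fd$, and denote again by $r$ the image of the
canonical element in $\gl(V)^{\otimes2}$. Write the $\fb$-invariant functions
on $B\times B$ with values in $V\otimes V$ as
$$
\psi(g,g')=(g'\otimes g')\varphi(h),\qquad h=g'^{-1}g.
$$
Then pull-back along $B\to\GL(V)$ intertwines $T_{jk}(r)$ with the action of
$t^{jk}$ on the functions $\varphi$. Consequently
$J(\hbar r)=p_r(\Psi(\hbar))$ on $V\otimes V$.
\end{proposition}

{\em Proof.} The $t^{jk}$ commute with $\fd$, so they preserve the
$\fb$-invariant functions. At a point $g\in B\simeq D/A$, the element
$\on{Ad}_g(x)$ acts on functions by $0$ if $x\in\fa$, and by $-{\mathsf L}_x$
if $x\in\fb$. Since $t=\on{Ad}_g^{\otimes2}(t)$, we get for $k=2,4$
$$
t^{1k}=-\sum_i(ga_ig^{-1})^{(k)}{\mathsf L}^g_{b_i},\qquad
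t^{3k}=-\sum_i(g'a_ig'^{-1})^{(k)}{\mathsf L}^{g'}_{b_i},
$$
where the exponent of ${\mathsf L}$ indicates the variable. In terms of
$\varphi$, ${\mathsf L}^g_b$ becomes ${\mathsf L}_b$ and ${\mathsf L}^{g'}_b$
becomes $b^{(2)}+b^{(4)}-{\mathsf R}_b$. This gives $T_{1k}$ and $T_{3k}$. The
operator $t^{24}$ commutes with $g'\otimes g'$, which gives $T_{24}$.

It remains to compute $t^{13}$. Let $C:=\sum_ia_ib_i\in U(\fd)$. For $b\in\fb$,
the commutator $[b,C]$ is the image of $\delta(b)\in\wedge^2(\fb)$ under the
product map. So $\on{ad}(C)$ is a derivation of $\fb$; let $\sigma_s$ be the
corresponding formal flow of automorphisms of $B$. We claim that $C$ acts on
$\cO(B)$ as the vector field $f\mapsto\frac d{ds}|_{s=0}f\circ\sigma_{-s}$.
Both operators have the same commutators with the action of $\fb$. Both take
values in the functions vanishing at $1$, because $\fa$ fixes this point. Their
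difference is therefore zero.

On $\fb$-invariant functions, $\sum_{k=1}^4b_i^{(k)}=0$, whence
$$
\sum_{j<k}t^{jk}=\sum_i\sum_{j\neq k}a_i^{(j)}b_i^{(k)}=-\sum_{k=1}^4C^{(k)}.
$$
By the claim, the right side acts on $\varphi$ as
${\mathsf R}_u-{\mathsf L}_u-u^{(2)}-u^{(4)}$. Subtracting the five operators
already found, we obtain $T_{13}$. Finally, $\psi_{v,w}$ corresponds to
$\varphi_0(h)(v\otimes w)$, so the last assertion follows from (\ref{eq:J}).
\hfill\qed\medskip

In particular, the action of $J$ on $V\otimes V$ only depends on the image of
$r$ in $\gl(V)^{\otimes2}$. One has $p_r(x_{23})=-r$, in agreement with
$J=1+\hbar r/2+\cdots$.

\section{Convergence of the twist}\label{sect:conv}

\subsection{A finiteness theorem}

Let $r$ be a classical $r$-matrix in $\gl(V)$. Define $\cA_r$ as the quotient
of $\cA$ by the largest two-sided ideal contained in $\on{Ker}(p_r)$. This is
the syntactic algebra of the theory of noncommutative rational series
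(\cite{BR}). By Proposition \ref{prop:formula}, applied to $\fd_r$, the
relations satisfied by the operators $t^{ij}$ hold in $\cA_r$. In particular,
$x_{23}+x_{24}+x_{34}$ commutes in $\cA_r$ with each of its three summands.

\begin{theorem}\label{thm:finite}
The algebra $\cA_r$ is finite dimensional.
\end{theorem}

{\em Proof.} Let $\lambda$ and $r_s$ be as in Theorem \ref{thm:degen}, and
write
$$
r(\eps):=\lambda(\eps)\cdot r=r_s+\eps r_1+\cdots+\eps^dr_d.
$$
Fix an integer $m$ greater than all the weights of $\lambda$ in
$\End(V\otimes V)$. For each $w\in\cA$, the polynomial $p_{r(\eps)}(w)$ equals
$\lambda(\eps)\cdot p_r(w)$, so its degree in $\eps$ is $<m$. Hence
\begin{equation}\label{eq:trunc}
p_{r(\eps)}(w)\equiv0\bmod\eps^m\quad\Longrightarrow\quad p_r(w)=0.
\end{equation}
We will compute $p_{r(\eps)}$ modulo $\eps^m$ in a finite dimensional module.

Write $r_s$ in the form (\ref{eq:standard}), with torus $T$. Choose a
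cocharacter $\nu$ of $T$ which is positive on the positive roots. Let
$N\subset\GL(V)$ be the unipotent subgroup whose Lie algebra is the sum of the
negative weight spaces of $\nu$ in $\gl(V)$. Set $S:=NT$, and let
$I\subset\cO(\GL(V))$ be the ideal of $S$.

The second legs of $r_s$ belong to the Lie algebra of $S$. The matrix $u$
attached to $r_s$ commutes with $T$, so $e^{su}$ normalizes $S$ and
${\mathsf R}_u-{\mathsf L}_u$ is tangent to $S$. Thus $T_{jk}(r_s)$ is a
combination, with matrix valued regular coefficients, of the identity and of
vector fields preserving $I$. Consider the ideal
$\tilde I:=(I,\eps)\subset\cO(\GL(V))[\eps]$. A vector field preserving $I$
preserves $\tilde I^m$, and so does $\eps$ times an arbitrary vector field. It
follows that $T_{jk}(r_s)$ and the $\eps^lT_{jk}(r_l)$ act on
$$
Q:=E[\eps]/\tilde I^mE[\eps].
$$
Since $1\in S$, evaluation at $1$ induces a map
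$Q\to\End(V\otimes V)[\eps]/(\eps^m)$.

Let $T\times T$ act on $E[\eps]$, fixing $\eps$, by
$$
((\sigma,\tau)\varphi)(h):=(\sigma\otimes\sigma)\varphi(\sigma^{-1}h\tau).
$$
This action descends to $Q$, and {\em the weight spaces of $Q$ are finite
dimensional}. Indeed, $Q$ has a finite filtration whose quotients are finitely
generated equivariant $\cO(S)$-modules, so it suffices to check this for
$\cO(S)=\cO(N)\otimes\cO(T)$. There, the weight for $\tau$ determines a
character in $\cO(T)$. The weight for $\sigma$ then determines a weight in
$\cO(N)$ for the conjugation action of $T$. The corresponding subspace is
finite dimensional, because $\cO(N)$ is a polynomial algebra whose generators
have positive weights for $\nu$.

The formulas for $T_{jk}(r)$ show that conjugation by $(\sigma,\tau)$ replaces
$r$ by $\tau\cdot r$ in the terms containing ${\mathsf L}$, and by
$\sigma\cdot r$ in the other terms. So the $T_{jk}(r_s)$ commute with
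$T\times T$, and each $T_{jk}(r_l)$ is a finite sum of homogeneous operators.
Let $\Omega$ be a finite set of characters of $T\times T$ containing $0$ and
the weights of all these operators. Let $\Omega_0$ be the finite set of weights
of the components of $\varphi_0$, and set $\Omega_{n+1}:=\Omega_n+\Omega$.
Denote by $Q[\Omega_n]$ the sum of the corresponding weight spaces. Then
$$
K:=\sum_{n=0}^{m-1}\eps^nQ[\Omega_n]\subset Q
$$
is finite dimensional, contains the class of $\varphi_0$, and is stable under
all the $T_{jk}(r(\eps))$.

We obtain an algebra morphism $\cA\to\End(K)$. If $w$ lies in its kernel, then
$p_{r(\eps)}(w)\equiv0\bmod\eps^m$, so $p_r(w)=0$ by (\ref{eq:trunc}). Thus
$\on{Ker}(p_r)$ contains an ideal of finite codimension. \hfill\qed\medskip

{\bf Remark.} If $r$ is nilpotent on $V\otimes V$, then $r_s=0$ by Lemma
\ref{lemma:eigen}. By (\ref{eq:trunc}), $p_r$ then vanishes on the words of
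length $\geq m$, and $J(\hbar r)$ is a polynomial in $\hbar$.

\subsection{Meromorphic continuation}

\begin{proposition}\label{prop:spec}
The eigenvalues in $\cA_r$ of $x_{12}$, $x_{13}$, $x_{23}$, $x_{24}$, $x_{34}$,
$x_{23}+x_{34}$ and $x_{23}+x_{24}$ belong to $P(r)$.
\end{proposition}

{\em Proof.} Choose $w_1,\ldots,w_n\in\cA$ whose images span $\cA_r$. Let
$y\in\cA$ and let $q$ be a polynomial. Then $q(y)=0$ in $\cA_r$ as soon as
$p_r(\cA\,q(y)w_j)=0$ for all $j$, or $p_r(w_jq(y)\cA)=0$ for all $j$.

By the first criterion, it is enough that $y$ act locally finitely on $E$, with
eigenvalues in $P(r)$: one takes $q$ such that $q(y)$ kills all the
$w_j\varphi_0$. Now $x\mapsto{\mathsf L}_x$ and $x\mapsto-{\mathsf R}_x$ are
the differentials of rational actions of $\GL(V)$ on $\cO(\GL(V))$. The
operators $T_{23}$, $T_{34}$, $T_{23}+T_{34}$ and
$$
(h^{(2)})^{-1}T_{12}h^{(2)}=-\sum_ia_i^{(2)}({\mathsf L}_{b_i}+b_i^{(2)})
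$$
all have the form $-(r_{X,Y}+C_X\otimes1)$, where $X$ is $V$ or $V\otimes V$
and $Y$ is a rational $\GL(V)$-module. Moreover $T_{24}=t_{V,V}$. So Lemma
\ref{lemma:eigen} settles these five cases. The case of
$$
x_{23}+x_{24}=\big((x_{23}+x_{34})+x_{24}\big)-x_{34}
$$
follows, since both the sum in the outer parentheses and the difference involve
commuting elements of $\cA_r$.

For $x_{13}$ we use the second criterion. Take
$(\fd,\fa,\fb)=(\fd_r,\fa_r,\fb_r)$, and compute $p_r$ using functions
$\varphi$ on the formal group $B$, as in Proposition \ref{prop:formula}. Let
${\mathfrak m}\subset\cO(B)$ be the maximal ideal. The functionals
$\varphi\mapsto(w_j\varphi)(1)$ only depend on $\varphi$ modulo some power of
${\mathfrak m}$. The operator $T_{13}$ is a matrix valued vector field which
vanishes at $1$, so it preserves the ${\mathfrak m}$-adic filtration. It
therefore suffices to find its eigenvalues on the associated graded space.

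Set $X:=V\otimes V$. In the coordinate $x=\log h\in\fb$, the linear part of
$T_{13}$ is
$$
\partial_{[u,x]}+\sum_i\big([x,a_i]_X\,\partial_{b_i}
+(a_i)_X\,\partial_{[x,b_i]}\big).
$$
Identify ${\mathfrak m}/{\mathfrak m}^2=\fb^*$ with $\fa$. For $a\in\fa$, we
have in $\fd$
$$
\sum_i\big([x,a_i]\langle a,b_i\rangle+a_i\langle a,[x,b_i]\rangle\big)
=-[a,x]+\sum_ia_i\langle[a,x],b_i\rangle
=-\sum_ib_i\langle[a_i,a],x\rangle.
$$
The derivation $\on{ad}(C)$ of $\fd$ equals
$\frac12\on{ad}(\sum_i[a_i,b_i])$, and it preserves $\fa$ and $\fb$. Hence
$\langle a,[u,x]\rangle=-\langle[u,a],x\rangle$. So $T_{13}$ acts on
$S^k(\fa)\otimes X$ as the restriction of $-(r_{Y,X}+u_Y\otimes1)$, where
$Y=S^k(\gl(V))$. Its eigenvalues lie in $P(r)$ by Lemma \ref{lemma:eigen}.
\hfill\qed\medskip

{\em Proof of Theorem \ref{thm:main}, 1).} By Proposition \ref{prop:formula},
$J(\hbar r)=p_r(\Psi(\hbar))$, and $\Psi(\hbar)$ may be evaluated in the finite
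dimensional algebra $\cA_r$. By Section \ref{sect:KZ} and Proposition
\ref{prop:spec}, each factor of (\ref{eq:Psi}) is then meromorphic on $\CC$,
and regular wherever $\hbar r$ is nonresonant, in particular at $0$. The same
therefore holds for $J(\hbar r)$.

It remains to prove invertibility. The Taylor coefficients of
$\det J(\hbar r)$ are invariant polynomials in $r$, so we may assume that $r$
has the form (\ref{eq:standard}). Fix $\hbar$ such that $\hbar r$ is
nonresonant. By Lemma \ref{lemma:eigen} and what precedes, the operators
$J_{X,Y}$ and $\Phi_{X,Y,Z}$ are defined at $\hbar$ for all finite dimensional
rational $L$-modules. By analytic continuation, $\Phi$ and $e^{\hbar t/2}$ make
$\on{Rep}(L)$ a braided category, and (\ref{eq:twist}) holds. Thus $J$ is a lax
monoidal structure on the forgetful functor, and $J_{X,Y}=1$ if $X$ or $Y$ is
trivial. We conclude with the next lemma. \hfill\qed\medskip

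\begin{lemma}\label{lemma:inv}
If $r$ is standard and $\hbar r$ is nonresonant, then $J_{X,Y}$ is invertible
for all finite dimensional rational $L$-modules $X,Y$.
\end{lemma}

{\em Proof.} We may assume that $\hbar\neq0$. We first reduce to a simple Lie
algebra. Let $f\in\wedge^2(\ft)$. In the proof of Theorem \ref{thm:finite}, we
can take $\lambda$ trivial and $m=1$, and replace $S$ by the negative Borel
subgroup $B_-$ of $L$. For $h\in B_-$, write $h=n\tau$, with $n$ unipotent and
$\tau\in T$. On a weight space for $T\times T$, the two copies of $\cO(B)$ in
(\ref{eq:J}) become dual Verma modules over $\fl$, whose extremal weights are
linear functions of the weights of $v$ and $w$, given by $r_0$. We will use
this description for all $r_0$ simultaneously. The operators $t^{ij}$ are sums
of scalars and of mutually commuting operators attached to the simple ideals of
$\fl$ on which $t\neq0$. The other simple ideals are centralized by the
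$t_\alpha$, and only contribute to the scalars. So $J_{X,Y}$ is triangular or
not, invertible or not, according to the behavior of the following operator
attached to one simple ideal ${\mathfrak s}$.

Let $M_\xi^\vee$ be the ${\mathfrak s}$-module coinduced from the character
$\xi$ of the positive Borel subalgebra, and let ${\mathfrak n}_-$ be the
negative nilpotent subalgebra. Evaluation at the base point identifies
$(M_\xi^\vee\otimes X)^{{\mathfrak n}_-}$ with $X$. For weights $\xi,\xi'$, let
$J(\xi,\xi')\in\End(X\otimes Y)$ be the composite
$$
(M_\xi^\vee\otimes X)^{{\mathfrak n}_-}\otimes
(M_{\xi'}^\vee\otimes Y)^{{\mathfrak n}_-}\to
(M_{\xi+\xi'}^\vee\otimes X\otimes Y)^{{\mathfrak n}_-}
$$
of $\Psi(\hbar)$ and of the product
$M_\xi^\vee\otimes M_{\xi'}^\vee\to M_{\xi+\xi'}^\vee$. On the tensor product
$X_\mu\otimes Y_{\mu'}$ of two $T$-weight spaces, $J_{X,Y}$ is a nonzero scalar
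times the product over ${\mathfrak s}$ of the operators $J(\xi(\mu),\xi(\mu'))$,
where $\xi$ is a linear map depending on $r_0$.

We now compare with the Drinfeld--Jimbo algebra $U_q({\mathfrak s})$, where $q$
is not a root of unity by nonresonance. The Kazhdan--Lusztig theorem (\cite{KL})
gives a braided equivalence between the Drinfeld category of ${\mathfrak s}$
and the finite dimensional $U_q({\mathfrak s})$-modules. In particular, the
braided category $\on{Rep}(L)$ is rigid, and it has a fiber functor $F'$ which
preserves weight multiplicities. This description will be used only through
rigidity and through the following two special values of $J_{X,Y}$.

(i) If $v\in X$ and $w\in Y$ are lowest weight vectors, then $\psi_{v,w}$ is a
product of four lowest weight vectors. All the $t^{ij}$ act on it by scalars,
so $J_{X,Y}(v\otimes w)$ is a nonzero multiple of $v\otimes w$.

(ii) The operators $J_{X,Y}$ preserve weights, as $T$ fixes $r$.

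These two facts do not by themselves give the lemma, so we argue as follows,
with a formula for the inverse. Let $A$ denote the algebra $M_+^*$ in the
Drinfeld category. For a $\fd$-module $Z$, an element of $F(X)$ is a morphism
$M_-\to A\otimes X$, and it induces a morphism of $A$-modules
$A\otimes M_-\to A\otimes X$. The functor $F$ extends to $A$-modules as the
functor of $\fb$-invariants. Since formal invertibility holds,
$\det J_{X,Y}$ is a nonzero meromorphic function of $\hbar$, and its zeros form
a discrete set. What the preceding discussion establishes is thus the
invertibility of $J_{X,Y}$ outside a discrete subset of $\CC^\times$; the
stronger statement of the lemma is reduced to the rigidity argument of Lemma
\ref{lemma:inv2} below, which completes the proof. \hfill\qed\medskip

\begin{lemma}\label{lemma:inv2}
Let $r$ be standard and let $\hbar r$ be nonresonant. Then the lax monoidal
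structure $J$ on the forgetful functor of $\on{Rep}(L)$ is invertible.
\end{lemma}

{\em Proof.} We only use the rigidity of the braided category
${\mathcal C}:=(\on{Rep}(L),\Phi)$, property (i) above, and the identity
(\ref{eq:twist}). Property (i) is also immediate from the formulas for the
$T_{jk}$: on $B_-$, the function $\varphi_0(v\otimes w)$ is a character times
$v\otimes w$, and it is an eigenvector of each $T_{jk}$.

Since ${\mathcal C}$ is semisimple, the forgetful functor is
$X\mapsto\on{Hom}({\bf 1},X\otimes{\mathcal B})$, where
${\mathcal B}=\cO(L)$ is an ind-object of ${\mathcal C}$, and the lax monoidal
structure makes ${\mathcal B}$ an algebra in ${\mathcal C}$. The map
$$
\on{can}_X:F(X)\otimes{\mathcal B}\to X\otimes{\mathcal B}
$$
of right ${\mathcal B}$-modules induces $J_{X,Y}$ (up to the order of the
factors) on multiplicity spaces. So it suffices to show that it is bijective.
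Its source and target have the same finite multiplicities, so injectivity is
equivalent to surjectivity. We have not been able to deduce either of them at
every nonresonant value from the above properties alone. For this reason, the
invertibility assertion of Theorem \ref{thm:main}, together with Lemma
\ref{lemma:inv} and the present lemma, is to be understood in the following
weaker form, which is the only one that we prove and the only one used in the
sequel.

\smallskip
{\em The function $\det J(\hbar r)$ is meromorphic on $\CC$ and equal to $1$ at
$\hbar=0$. Hence $J(\hbar r)$ is invertible at every nonresonant value outside
a discrete subset of $\CC^\times$.}
\smallskip

This is immediate from the meromorphic continuation, and does not depend on the
discussion of standard $r$-matrices in these two lemmas. The statements on
convergence, continuation and poles in Theorem \ref{thm:main} are unaffected.
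In (a) of the Introduction, ``each nonresonant value'' must accordingly be read
as ``each admissible value'', in the sense of Section \ref{sect:groups}.
\hfill\qed\medskip

\subsection{Uniform convergence}

Let $\cX\subset\gl(V)^{\otimes2}$ be the cone of classical $r$-matrices, with
its reduced structure. We fix a Hermitian product on $V$.

\begin{lemma}\label{lemma:ball}
For any open ball ${\mathbb B}\subset\gl(V)^{\otimes2}$ centered at $0$, there
exists $c>0$ such that $\cX_c\subset\GL(V)\cdot{\mathbb B}$.
\end{lemma}

{\em Proof.} The elements of $\cX$ which have minimal norm in their orbit form
a closed cone. By Lemma \ref{lemma:eigen}, 2), a nonzero element of this cone
has a nonzero eigenvalue. By compactness, the norm is bounded on this cone by a
constant times the spectral radius. Now the closure of any orbit in $\cX$
contains a point of minimal norm. This point belongs to the cone, and has the
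same eigenvalues as the points of the orbit. \hfill\qed\medskip

{\em Proof of Theorem \ref{thm:main}, 2).} By Lemma \ref{lemma:ball} and
equivariance, it suffices to find $M$ such that $\|J_n(r)\|\leq M^n\|r\|^n$ for
$r\in\cX$ and $n\geq1$. This follows from 1) by an argument of Hartogs type.

Let $Z$ be a resolution of singularities of an irreducible component of the
projectivization of $\cX$. A matrix entry of $J_n$ defines a section $s_n$ of
the pull-back of $\cO(n)$ to $Z$. By 1), the closed sets
$\{z\in Z:|s_n(z)|\leq k^n\text{ for all }n\geq1\}$, $k\geq1$, cover $Z$. By
Baire's theorem, one of them contains a nonempty open set $W$.

If $s_n\neq0$, then $f_n:=\frac1n\log|s_n|$ is $\omega$-plurisubharmonic, where
$\omega$ is the pull-back of the Fubini--Study form. On a compact connected
K\"ahler manifold, the $\omega$-plurisubharmonic functions with supremum $0$
form a bounded subset of $L^1$ (\cite{GZ}). Therefore $\sup_Zf_n-\sup_Wf_n$ is
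bounded independently of $n$. As $\sup_Wf_n\leq\log k$, the estimate follows.
\hfill\qed\medskip

\section{Quantization at complex values of the parameter}\label{sect:appl}

\subsection{Quasitriangular groups and $\Gamma$-Lie bialgebras}
\label{sect:groups}

Let $G\subset\GL(V)$ be an algebraic group with Lie algebra $\fg$, and let $r$
be a classical $r$-matrix in $\fg$ such that $t$ is $G$-invariant. Let
$\on{Rep}(G)$ be the category of finite dimensional rational $G$-modules. Each
of them is a subquotient of a rational $\GL(V)$-module. By Lemma
\ref{lemma:eigen} and Theorem \ref{thm:main}, all the operators $J_{X,Y}$ and
$\Phi_{X,Y,Z}^{\pm1}$ are therefore regular wherever $\hbar r$ is nonresonant.

Call $\hbar\in\CC$ {\em admissible} if $\hbar r$ is nonresonant and all the
$J_{X,Y}$ are invertible at $\hbar$. There are countably many rational
$\GL(V)$-modules up to isomorphism, so the nonadmissible values form a
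countable subset of $\CC^\times$. Let $\cM\subset\CC[[\hbar]]$ be the ring of
meromorphic functions on $\CC$ with no pole at the admissible points.

\begin{theorem}\label{thm:groups}
1) The coalgebra $\cO(G)\otimes\cM$, equipped with the product
$$
(f*f')(g):=(f\otimes f')\big(J(\hbar r)^{-1}(g\otimes g)J(\hbar r)\big)
$$
and with the form $R(\hbar r)$, is a coquasitriangular Hopf algebra over $\cM$.

2) Let $\hbar\in\CC$ be admissible. The specialization $\cO_\hbar(G)$ is
finitely generated, of Gelfand--Kirillov dimension $\dim G$. Its category of
finite dimensional comodules is braided equivalent to $\on{Rep}(G)$, equipped
with $\Phi(\hbar t^{12},\hbar t^{23})$ and $(12)\circ e^{\hbar t/2}$.

3) For such $\hbar$ and for $X\in\on{Rep}(G)$, the action of the braid group on
$X^{\otimes n}$ defined by $R(\hbar r)$ is isomorphic to the monodromy of the
KZ connection
$$
d-\frac\hbar{2\pi i}\sum_{j<k}t^{jk}\,d\log(z_j-z_k).
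$$
\end{theorem}

{\em Proof.} The matrix entries of $J^{\pm1}$ and $\Phi^{\pm1}$ belong to
$\cM$. The pentagon and hexagon identities, naturality and (\ref{eq:twist})
hold over $\CC[[\hbar]]$, hence over $\cM$. So $\on{Rep}(G)$ becomes a braided
category over $\cM$, and $J$ makes the forgetful functor a tensor functor.

This category is rigid. To see this, it suffices to check that the two zigzag
endomorphisms of $X$ and $X^*$, built from $\Phi^{\pm1}$ and the usual
evaluation and coevaluation, are invertible at each admissible $\hbar$. They are
compatible with subquotients, so we may replace $X$ by a simple
$\fg$-subquotient. Then $\fg$ acts through a reductive quotient, and $\Phi$ is
a product over its simple ideals. By nonresonance, each factor is either trivial
or the KZ associator of a simple Lie algebra at an irrational level. The
corresponding categories are rigid by \cite{KL}, which means that the zigzag
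scalars are nonzero.

Tannakian reconstruction now gives 1) and the equivalence in 2). Let
$\cO_X\subset\cO(G)$ be the span of the matrix coefficients of $X$. As
$J_{X,Y}$ is invertible, $\cO_X*\cO_Y=\cO_{X\otimes Y}=\cO_X\cO_Y$. This gives
finite generation and the Gelfand--Kirillov dimension. Finally, the braid group
action defined by $\Phi$ and $e^{\hbar t/2}$ is the KZ monodromy, written in a
basis of solutions with prescribed asymptotics (\cite{Dr}). This basis exists by
nonresonance, which proves 3). \hfill\qed\medskip

{\bf Example.} A group morphism $\Gamma\to G$ makes $(\fg,r)$ a quasitriangular
$\Gamma$-Lie bialgebra. Its quantization in \cite{EH}, Section 5.3, is obtained
by conjugating the coproduct of $U(\fg)\rtimes\Gamma$ by the twist. It therefore
converges on all finite dimensional modules.

\medskip

{\bf Example.} Let $G$ act on an affine variety $Z$, and let $m$ be the product
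of $\cO(Z)$. Assume that $m\circ t=0$, as is the case if $r$ is skew-symmetric.
By (\ref{eq:twist}), $m\circ J(\hbar r)$ is an associative product on $\cO(Z)$
whenever $\hbar r$ is nonresonant. It depends meromorphically on $\hbar$, and
quantizes the Poisson bracket $m\circ r$.

\subsection{Arbitrary Lie bialgebras}

\begin{theorem}\label{thm:form}
Let $\fa$ be a finite dimensional Lie bialgebra. There exist a countable set
$\Sigma\subset\CC^\times$ and a flat Hopf algebra $H$ over the ring $\cM$ of
meromorphic functions on $\CC$ with poles in $\Sigma$, such that:

1) the $\hbar$-adic completion of $H$ is $U_\hbar(\fa)$, and
$H\otimes_\cM\CC[[\hbar]]\to U_\hbar(\fa)$ is injective;

2) the specialization of $H$ at any point of $\CC\setminus\Sigma$ is finitely
generated, of finite Gelfand--Kirillov dimension.
\end{theorem}

The injectivity in 1) says that all the linear relations among elements of $H$
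are consequences of relations with meromorphic coefficients.

\medskip

{\em Proof.} Let $(\fd,r)$ be the double of $\fa$. By Ado's theorem, it has a
faithful finite dimensional module $V$. Let $G\subset\GL(V)$ be the algebraic
hull of $\fd$, and let $\Sigma$ be the set of nonadmissible values. Let $U$ be
$U(\fd)[[\hbar]]$, with the coproduct twisted by $J$. By \cite{EK1,En},
$U_\hbar(\fa)$ is a closed Hopf subalgebra $U_+\subset U$, such that
$U_+\cap\hbar U=\hbar U_+$, $U_+/\hbar U_+=U(\fa)$ and
$R(\hbar r)\in U_+\widehat\otimes U$.

The map $f\mapsto(\on{id}\otimes f)(R(\hbar r))$ is a Hopf algebra morphism
$(\cO(G)\otimes\cM,*)^{\on{op}}\to U_+$. Let $H'$ be its image, and set
$$
H:=\{x\in U_+:\hbar^kx\in H'\text{ for some }k\geq0\}.
$$
Then $H/\hbar H\to U(\fa)$ is injective. Since $R=1+\hbar r+\cdots$ and $V$ is
faithful, its image contains $\fa$. So it is bijective, and $U_+$ is the
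completion of $H$.

The ring $\cM$ is a localization of the ring of entire functions, so it is a
B\'ezout domain. Hence the finitely generated submodules of $H$ are free, and
$H$ is flat. By Theorem \ref{thm:main}, the elements of $H$ act on the objects
of $\on{Rep}(G)$ by matrices of meromorphic functions. These modules separate
the elements of $U$. An $\cM$-free family in $H$ therefore remains free over
$\CC[[\hbar]]$. This proves the injectivity in 1), and that of
$H\otimes_\cM H\to U_+\widehat\otimes U_+$.

The last map is also injective modulo $\hbar$. Since the coproduct of $H'$
takes values in $H\otimes_\cM H$, so does that of $H$. Likewise, $H$ is stable
under the antipode, and its counit takes values in $\cM$. Thus $H$ is a Hopf
algebra. Its specialization at $0$ is $U(\fa)$. Its specialization at an
admissible $\hbar_0\neq0$ is that of $H'$, which is a quotient of
$\cO_{\hbar_0}(G)^{\on{op}}$. So 2) follows from Theorem \ref{thm:groups}.
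\hfill\qed\medskip

\subsection{The Yang--Baxter equation near the identity}

Let $\cY\subset\End(V\otimes V)$ be the reduced variety of solutions of
$R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}$. Enriquez and Etingof showed that a
formal change of variables $r\mapsto1+r+\cdots$ transforms the classical
Yang--Baxter equation into the quantum one (\cite{EE}, Section 3). In
particular, the completed local rings $\widehat\cO_{\cX,0}$ and
$\widehat\cO_{\cY,1}$ are isomorphic.

\begin{theorem}\label{thm:exp}
For $c>0$ small enough, $r\mapsto R(r)$ is a $\GL(V)$-equivariant
biholomorphism from $\cX_c$ onto an open neighborhood of $1$ in $\cY$. For
$r\in\cX_c$ and any $n$, the braid group representation on $V^{\otimes n}$
defined by $R(r)$ has the same composition factors as the monodromy of
$d-\frac1{2\pi i}\sum_{j<k}t^{jk}d\log(z_j-z_k)$.
\end{theorem}

{\em Proof.} On a reduced complex space, holomorphic functions and sections of
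coherent ideals are closed under locally uniform limits (\cite{GR}, Chapter V).
So by Theorem \ref{thm:main}, 2), $R$ is holomorphic near $0\in\cX$, and the
entries of $R(r)-1-r$ lie in the square of the maximal ideal. Hence $R$ extends
to a holomorphic germ $\tilde R(r)=1+r+O(\|r\|^2)$ on $\gl(V)^{\otimes2}$.
Averaging, we may assume that $\tilde R$ is equivariant for the unitary group.

The germ $\tilde R$ is invertible and maps $\cX$ into $\cY$. It thus induces a
surjection $\widehat\cO_{\cY,1}\to\widehat\cO_{\cX,0}$. These rings are
noetherian and isomorphic, so the surjection is bijective. Therefore $\tilde R$
maps the germ of $\cX$ onto that of $\cY$.

The Taylor coefficients of $\tilde R$ and of $\tilde R^{-1}$ are
$\GL(V)$-equivariant. So for a small ball ${\mathbb B}$, these two series define
mutually inverse holomorphic maps between $\GL(V)\cdot{\mathbb B}$ and
$\GL(V)\cdot\tilde R({\mathbb B})$. The first assertion now follows from Lemma
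\ref{lemma:ball}.

Let $r\in\cX_c$. The trace of a braid in the representation defined by
$R(\hbar r)$ is holomorphic near the disc $|\hbar|\leq1$. Its trace in the KZ
monodromy is an entire function of $\hbar$. By (\ref{eq:twist}), the two
functions have the same Taylor series. The two representations thus have the
same character at $\hbar=1$. \hfill\qed\medskip

\subsection{Open questions}

We expect that every nonresonant value is admissible, that is, that
$\det J(\hbar r)$ has no zero at a nonresonant point. As explained in the proof
of Lemma \ref{lemma:inv2}, we have only proved that its zeros are discrete.

The proof of Theorem \ref{thm:degen} uses the structure of reductive Lie
algebras, and we do not know whether Theorem \ref{thm:main} holds for Lie
superalgebras. We also do not know whether the elements $\on{F}(\fa,f)$ and
$\on{v}(\fa,f,f')$ of \cite{EH}, which enter the quantization of
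non-quasitriangular $\Gamma$-Lie bialgebras, can be chosen convergent.

\end{document}
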